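# Wada Boundaries of Nearly Full Dimension in the Origin–Fate Map of the Stretched Caldera

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Origin–Fate Map (OFM) of the stretched caldera potential at energy 29. Earlier computations suggest that its boundaries are fractal and follow invariant manifolds. We prove this, in a stronger form, for every sufficiently small stretching parameter $\lambda$. The four fate basins share a single boundary, which is the closure of the stable manifolds of four periodic orbits. In every open set that meets it, this boundary has Hausdorff dimension at least $2-C/\ln(1/\lambda)$. All sixteen origin–fate classes occur, and the points bordering all sixteen obey the same dimension bound. The proof is analytical and uses no numerical integration.

*Keywords:* Origin–Fate Map, Caldera Potential, Wada Basins, Hausdorff Dimension, Separatrix Crossing

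## I. Introduction

In an open Hamiltonian system, initial conditions are sorted into basins according to the channel through which they leave. Computed basin boundaries often look fractal [5]. They may also have the *Wada property*, meaning that a boundary point of one basin is a boundary point of all of them [6–8].

The OFM of Hillebrand et al. [2] records both the entrance and the exit channel of each orbit. They applied it to the caldera model of chemical reactions [3,4], and found cascades of lobes as the potential is stretched. Moser [1] extended these computations to a second section and to stronger stretching. He reported that the OFM boundaries line up with manifolds extracted from Lagrangian descriptors and look self-similar under magnification. He left open whether the fractal structure continues to arbitrarily small scales. To our knowledge, the existing evidence on these questions for the caldera is entirely numerical.

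This study settles them for strong stretching, at the energy and on both sections of [1]. We identify the manifolds that form the boundary, establish the Wada property, and show that the dimension of the boundary tends to two in every magnified window.

For small $\lambda$ the system is slow–fast, and orbits repeatedly cross a separatrix of the fast motion. The resulting jumps of the action were found in [9–11]. The closest analytical work is that of Neishtadt, Simó, Treschev and Vasiliev [12], who used such jumps to construct stability islands when the two separatrix loops have equal areas. Our action and our crossing map are versions of theirs. The loops of the caldera have unequal areas, so we derive the map for this case, and we verify the non-degeneracy conditions that we need. Obtaining the Wada property from an unstable manifold that meets every basin is an idea of [7,8]. Horseshoes of dimension close to two produced by a strong twist appear in work on the standard map [13,14].

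Section II describes the model and its averaged motion. Section III derives the return maps. Section IV states and proves the main theorem, and Section V discusses its scope.

## II. Theoretical Background

### A. The Caldera Potential and its Origin–Fate Map

With the standard coefficients [2,3], the Hamiltonian is $\mathcal H=\frac12(p_x^2+p_y^2)+U(\lambda x,y)$, where
$$U(X,y)=5(X^2+y^2)+3y+0.3\,(X^4+y^4-6X^2y^2).$$
We fix $\mathcal H=29$. In terms of $X=\lambda x$ and $P=p_x$,
$$\dot X=\lambda P,\qquad \dot P=-\lambda gX,\qquad \ddot y=-U_y,\qquad g=10+1.2X^2-3.6y^2. \tag{1}$$
The system is time-reversible and symmetric under $(X,P)\mapsto(-X,-P)$. The periodic orbit $X=P=0$ is called the *axis orbit*.

An orbit escapes, and is stopped, when $|y|$ exceeds 6. Its quadrant gives the channel: 1 is upper left, 2 upper right, 3 lower right and 4 lower left. We put no limit on the integration time. Among initial conditions with $|X|<3$, the *fate basin* $\mathcal F_j$ consists of those escaping through channel $j$ forwards in time. The *origin basin* $\mathcal O_i$ is defined in the same way backwards in time. The sixteen OFM classes are the sets $\mathcal O_i\cap\mathcal F_j$.

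The section $\Sigma$ is given by $y=y_0$ and a fixed sign of $p_y$, with $y_0\in[0,2]$. This includes the choices $y_0=1.88409$ and $y_0=0.3$ of [1]. Substitution shows that
$$U>29\quad\text{on}\quad\{|X|\le3,\ |y|\ge6\},\quad\{|X|\ge2.9,\ y=0\},\quad\{|X|\ge3,\ 0\le y\le2\}. \tag{2}$$
In particular, $\Sigma$ lies in $|X|<3$.

Throughout, $L=\ln(1/\lambda)$, and $C$ denotes positive constants independent of $\lambda$.

### B. The Frozen Oscillator

Freeze the slow point $z=(X,P)$. Then $y$ oscillates in the potential $U(X,\cdot)$ with energy $e=29-P^2/2$. Put
$$\chi=X^2-\tfrac{25}{6},\qquad \alpha=-\tfrac{25}{3}-6\chi,\qquad B=32\chi^2+\tfrac{980}{9}-\tfrac{40}{3}(29-e).$$
With primes denoting derivatives with respect to $\sqrt{0.6}\,t$,
$$y'^2=-\Big(y^4+\alpha y^2+10y+\tfrac14(\alpha^2-B)\Big). \tag{3}$$

The potential is a double well for $|X|>X_c$, where $X_c$ corresponds to $\alpha^3=-675/2$. Its local maximum, the *ridge*, lies at $0<y_r(X)<y_c\approx1.08$. Since $g>0$ there, the ridge energy $U_r(X)$ increases with $|X|$. We have $U_r(X_c)<26$, while $U_r\ge U(X,\frac12)>29$ at $\chi=0.3$. Hence $U_r=29$ at a unique $X_1>X_c$, where $\chi<0.3$.

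The following property of quartic oscillators is classical. Angle brackets denote time averages over a frozen orbit.

**Lemma 1.** *At equal $(X,e)$, the two wells have the same period and the same $\langle y^2\rangle$. The phase-plane area of the lower well exceeds that of the upper well by $D=10\pi\sqrt{0.6}$.*

*Proof.* Let $\zeta=-2y^2-\alpha-2iy'$. From (3), $\zeta'=2i(5-y\zeta)$ and $|\zeta|^2=B-40y$. Therefore
$$\zeta'^2=f(\zeta):=\zeta^3+2\alpha\zeta^2+B\zeta-100. \tag{4}$$
So $\zeta$ is an affine function of a translated Weierstrass function, and it has the same real period as $y$. The Weierstrass function has no residues, so its mean over a real period does not depend on the translation. Thus the period and $\langle y^2\rangle=-(\alpha+\langle\zeta\rangle)/2$ depend only on $f$.

The square root of the quartic in (3) is $y^2+\alpha/2+5/y+\dots$ at infinity. Contracting a large circle onto the two cuts gives the area difference $2\pi\cdot5\sqrt{0.6}$. ∎

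It follows that
$$\langle g\rangle=3.6\Big(\tfrac{25}{6}+\tfrac{\chi}{3}-\langle y^2\rangle\Big)=1.8\,\big(\langle\zeta\rangle-\zeta_*\big),\qquad \zeta_*=\tfrac{16}{3}\chi. \tag{5}$$

Let $h=e-U_r(X)$. We define an action $\mathcal A(z)$ and a time $T(z)$ in two regions.

- In the *well region* $h<0$, $\mathcal A$ is the area of the upper well and $T$ is its period.
- In the *outer region*, where $h>0$ or $|X|\le X_c$, $\mathcal A=(\text{area}-D)/2$ and $T$ is half the period.

In both regions $\mathcal A_X=-TX\langle g\rangle$ and $\mathcal A_P=-TP$. On the separatrix $h=0$, both definitions give the area $S(X)$ of the upper loop. It satisfies $S(X_c)=0$ and $S'=3.6X\oint(y^2-y_r^2)\,dt>0$ for $X>X_c$.

On *both* sides of the separatrix,
$$T=T_0(h,X)-T_1(h,X)\ln|h|,\qquad \mathcal A=S(X)+\int_0^hT\,dh. \tag{6}$$
Here $T_0$ and $T_1$ are analytic, $T_1(0,X)=1/\nu$, and $\nu^2=-U_{yy}$ at the ridge.

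To see this, take Morse coordinates with $h=ab$, in which $\dot a=\tilde\nu(a,b)\,a$. Integrate the power series of $1/\tilde\nu$ term by term. The passage time is $-T_1\ln|h|$ plus analytic terms attached to the incoming and outgoing branches. The well periods are therefore $T_\pm-T_1\ln|h|$, and the outer period is $T_++T_--2T_1\ln h$, with $T_\pm$ analytic. Lemma 1 gives $T_+=T_-$.

### C. The Averaged Motion

The averaged slow motion follows the level curves of $\mathcal A$, with vector field
$$v=(-\mathcal A_P,\ \mathcal A_X).$$
We write $\Gamma$ for the flow time of $v$. Then $(\Gamma,\mathcal A)$ are canonical coordinates in which $v$ is a unit translation.

**Lemma 2.** *Let $P=0$. There is $X_0\in(X_1,2.3)$ such that $\langle g\rangle>0$ for $0\le X<X_0$ and $\langle g\rangle<0$ for $X>X_0$. The zero at $X_0$ is simple, and $A_*:=\mathcal A(X_0,0)>2.9$.*

At $X=X_1$, the mean $\langle g\rangle$ is understood as the value of $g$ at the ridge.

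*Proof.* Below, $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals with parameter $\kappa$.

*Outer region, $X<X_1$.* Here $f$ has one real root $Z>0$, and
$$f(Z+\sigma)=\sigma(\sigma^2-2u\sigma+M^2),\qquad u=-\alpha-\tfrac32Z,\qquad M^2=B+4\alpha Z+3Z^2. \tag{7}$$
The construction of Lemma 1 attaches this same cubic to the symmetric oscillator $\eta'^2=-\eta^4+u\eta^2+(M^2-u^2)/4$. Comparing the two means of $\zeta$ gives $\langle y^2\rangle=Z/4+\langle\eta^2\rangle$.

Since $\eta$ is a multiple of the Jacobi function $\mathrm{cn}$, we have $\langle\eta^2\rangle=M(\mathsf E/\mathsf K-1+\kappa)$ with $\kappa=(M+u)/(2M)$. Gauss's arithmetic–geometric mean series [15, §19.8] gives $\mathsf E/\mathsf K\le1-\kappa/2-\kappa^2/16$. Also $M\kappa^2\ge u^+:=\max(u,0)$. By (5), it suffices to prove
$$M-\tfrac12Z-\tfrac14u^+<\tfrac{25}{3}-\tfrac{14}{3}\chi. \tag{8}$$

For $-25/6\le\chi\le-1$, we have $f(3/4)>0$, so $Z<3/4$ and $M^2\le B+3\alpha^++2$. The function $(\frac{25}{3}-\frac{14}{3}\chi)^2-B-3\alpha^+-2$ is concave. It exceeds 55 at the left endpoint and 26 at the right one. This proves (8).

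For $-1\le\chi\le0.3$, we have $f(0.7)<0<f(1.2)$, so $0.7<Z<1.2$ and $M^2\le32\chi^2-16.8\chi+89.9$. The left side of (8) is at most $M+\alpha/4$, so it suffices that
$$\sqrt{32\chi^2-16.8\chi+89.9}<\tfrac{125}{12}-\tfrac{19}{6}\chi.$$
The left side is convex. At the endpoints the inequality follows from $11.78<13.58$ and $9.37<9.46$.

*Well region, $X>X_1$.* Now $f$ has roots $0<Z_1<Z_2<Z_3$, and
$$\langle\zeta\rangle=Z_3-(Z_3-Z_1)\,\mathsf E/\mathsf K\in(Z_1,Z_2),\qquad \kappa=\frac{Z_2-Z_1}{Z_3-Z_1}.$$
Differentiation gives
$$\frac{\partial\langle\zeta\rangle}{\partial Z_j}=\frac12-\frac{(\langle\zeta\rangle-Z_j)^2}{2f'(Z_j)},\qquad \frac{dZ_j}{d\chi}=\frac{12Z_j(Z_j-\zeta_*)}{f'(Z_j)}.$$
The first expression is positive for $j=1,2$. It is negative for $j=3$, because $\mathsf E/\mathsf K>\sqrt{1-\kappa}$.

At a zero of $\langle g\rangle$ we have $Z_1<\zeta_*<Z_2$. The second expression is then negative for $j=1,2$ and positive for $j=3$. By (5), $\langle g\rangle$ has negative derivative at each of its zeros, so there is at most one.

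As $X\downarrow X_1$, $\langle g\rangle$ tends to its positive ridge value. For $\chi\ge1$,
$$f(\zeta_*)=\tfrac{16}{27}\chi\,(980-800\chi-32\chi^2)-100<0,\qquad \zeta_*>100^{1/3}\ge Z_1.$$
Hence $\zeta_*>Z_2$ and $\langle g\rangle<0$. The zero therefore exists and has $\chi<1$.

*The bound on $A_*$.* At $y=(25/6+\chi/3)^{1/2}>y_r$ we have $U=125/6+3y-4\chi^2/15<27.02$. So the upper well is more than $1.98$ deep. Since $Z_3<-2\alpha$, every period in it exceeds $2\pi/\sqrt{-1.2\alpha}>2\pi/\sqrt{17.2}$. Integrating $\partial_e\mathcal A=T$ gives $A_*>2.9$. ∎

Thus $(\pm X_0,0)$ are non-degenerate saddles of $v$, with eigenvalues $\pm\mu$, and $\mathcal A(X,0)>A_*$ for $|X|<X_0$. The level $A_*$ joins the two saddles. It meets the separatrix at $|X|=X_*$, where $S(X_*)=A_*$. Because $0=S(X_c)<A_*<S(X_1)$, we have $P\ne0$ there.

For $A$ near $A_*$, let $\Phi(A)$ be the flow time across the outer region along the level $A$. It is analytic in $A$. Indeed, near the separatrix it is the integral of $dh/|P\mathcal A_X|$ in the coordinates $(h,X)$, and (6) applies.

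**Lemma 3.** *The twist $k:=\Phi'(A_*)$ is positive.*

*Proof.* We have $\Phi=\int dX/(|P|T)$. As $A$ increases, the interval of integration grows. At fixed $X$, $e$ increases and $|P|$ decreases. It suffices to show that $\partial_eT<0$ on outer orbits with $\mathcal A>2.84$.

Since $f$ is the resolvent cubic of the quartic in (3), that quartic factors as
$$\big((y+\tfrac12\sqrt Z)^2-R\big)\big((y-\tfrac12\sqrt Z)^2+N\big),\qquad R,N>0.$$
Here $Y:=R+N=10/\sqrt Z$, $\alpha=N-R-Z/2$ and $M^2=Y^2+2(N-R)Z+Z^2$.

The enclosed area is $\sqrt{0.6}\,\pi R$ times the mean of $[(\sqrt R\cos\omega-\sqrt Z)^2+N]^{1/2}$ with weight $\sin^2\omega$. By the Cauchy–Schwarz inequality,
$$\Big(\frac{\text{area}}{D}\Big)^2\le\frac{R^2(Z+R/4+N)}{ZY^2}.$$
If $R\le25Z/12$, the right side is at most $1+R/(4Z)\le73/48$, which gives $\mathcal A<2.84$. We may therefore assume $R>25Z/12$.

By (7), $T$ is a constant multiple of $\int_0^\infty(\sigma\Delta)^{-1/2}d\sigma$, where $\Delta=\sigma^2-2u\sigma+M^2$. At fixed $X$, the root $Z$ decreases as $e$ increases, and
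$$\partial_Z\Delta=3\sigma+2(N-R)+3Z-Y^2/Z.$$
We need this to have negative mean for the weight $\sigma^{-1/2}\Delta^{-3/2}$. The substitution $\sigma\mapsto M^2/\sigma$ shows that the mean of $\sigma^2$ is $M^2$. So the mean of $3\sigma$ is at most $3M\le(M^2+9Z^2)/(2Z)$. Hence $2Z$ times the mean of $\partial_Z\Delta$ is at most
$$25Z^2-12RZ-(Y-3Z)^2<0.\qquad∎$$

## III. Analytical Methods

### A. Poincaré Sections

We record the turning points $p_y=0$ at which $y$ is the largest or the smallest root of $U(X,y)=e$. They form an upper and a lower *sheet*, each with coordinates $z$. A *step* leads from one such point to the next. It keeps the sheet in the well region and changes it in the outer region. Steps preserve $dX\wedge dP$.

On compact sets of regular frozen orbits, a step is analytic in $(z,\lambda)$ and equals $z+\lambda v+O(\lambda^2)$. Let $\Pi_\lambda$ be the return map to the same sheet. Equations (1) are invariant under $(t,\lambda,p_y)\mapsto(-t,-\lambda,-p_y)$, so $\Pi_{-\lambda}=\Pi_\lambda^{-1}$. This forces the $\lambda^2$ term of $\Pi_\lambda$ to agree with that of the flow:
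$$\Pi_\lambda=\exp(j\lambda v)+O(\lambda^3), \tag{9}$$
with $j=1$ in the wells and $j=2$ in the outer region.

Near the separatrix, for $|h|\ge\rho$, an oscillation lasts $O(\ln(1/\rho))$ and the recorded turning points remain simple. By Gronwall's inequality, a step is analytic and bounded for complex $z$ within $\rho^C$ of such a point and for $|\lambda|\le\rho^C$. By Cauchy's estimate, the two expansions above then hold with their errors multiplied by $\rho^{-C}$.

Near $(\pm X_0,0)$ we have $(\Pi_\lambda-\mathrm{id})/\lambda=v+O(\lambda)$ in $C^1$. The usual cone conditions therefore hold in a box independent of $\lambda$. On each sheet there is a hyperbolic fixed point within $O(\lambda^2)$ of the saddle. It is the only orbit that stays in the box for all time, and its local invariant manifolds cross the box. We call the resulting periodic orbits the *gate orbits* $\gamma_1,\dots,\gamma_4$.

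Put $n=\lfloor1/\lambda\rfloor$ and $J=(\mathcal A-A_*)/\lambda$. Along the level $A_*$ in the well region, measure $\Gamma$ from the separatrix. We use two kinds of charts, each of fixed size in $z$.

- An *entry chart* surrounds the point $\Gamma=-1$ on the arc moving inwards. Its coordinates are $(\varphi,J)$, where $\Gamma=\lambda(\varphi-n)$.
- An *exit chart* surrounds the point $\Gamma=1$ on the arc moving outwards. Its coordinates are $(\psi,J)$, where $\Gamma=\lambda(\psi+n)$.

There is one chart of each kind for each side and sheet. Time reversal exchanges the two kinds, with $\psi=-\varphi$.

### B. Crossing the Caldera

Let $c=|PS'|/\nu$, evaluated where the level $A_*$ meets the separatrix. Choose an even integer $m$ with $\theta:=m-\Phi(A_*)/\lambda\in[-1,1]$. With $\ell(\varphi)=\ln|2\cos\pi\varphi|$, define the model map
$$J_1=J+c\,\ell(\varphi),\qquad \psi=\varphi+\theta-kJ_1,\qquad J_2=J_1-c\,\ell(\psi). \tag{10}$$

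**Proposition 4.** *Fix $K$. Consider points of an entry chart with $|\varphi|,|J|\le K$, such that $\varphi$ and the value $\psi$ in (10) are at least $1/K$ from $\mathbb Z+\frac12$. After $2n+m$ steps they lie in an exit chart on the opposite side. Their coordinates are $(\psi,J_2)+o(1)$ as $\lambda\to0$, uniformly and together with first derivatives. The sheet has changed exactly when the integers nearest to $\varphi$ and $\psi$ have different parity.*

*Proof.* Let $\rho=\lambda^\beta$, with $\beta\in(0,\frac14)$ to be fixed below. Near a crossing use coordinates $z=(h,X)$, in which $v=P(-\mathcal A_X,\mathcal A_h)$. Put $\vartheta=PS'(X)$.

*1. One step near the separatrix.* Suppose that $|h|\le2\rho$ and that $|h-\lambda\vartheta/2|$ is at least a fixed multiple of $\lambda$. We claim that the next point $z'$ satisfies
$$z'-z=\lambda v(\bar z)+O(\lambda^2L^2),\qquad \bar z=\tfrac12(z+z'), \tag{11}$$
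and that the sheet changes exactly when $h(\bar z)>0$.

Put $q=y-y_r(X)$, $p=\dot q$ and $W=U-U_r$. At the recorded turning points, $p^2/2+W=h+O(\lambda^2)$. For small $q$ write $W=-s^2/2$, with $s=\nu q+O(q^2)$ analytic. Set $a=(p+s)/\sqrt2$ and $b=(p-s)/\sqrt2$, so that $ab=p^2/2+W$. Since $\dot p=-W_q+O(\lambda^2)$ and $s_X=O(s)$,
$$\dot a=s_qa+O(\lambda|s|+\lambda^2),\qquad \frac{d(ab)}{dt}=\lambda PW_X+O(\lambda^2|p|),\qquad W_X=O(s^2).$$

Label the step by the value $w=(h_w,X_w)$ of $(ab,X)$ when $|a|=|b|$, with $|h_w|$ at least a fixed multiple of $\lambda$. Going forwards, use $\sigma=\ln(\pm a)$ as independent variable until $|a|$ reaches a fixed small value. The $\sigma$-interval has length $O(L)$. As long as $|b|\le2|a|$,
$$\frac{d(ab)}{d\sigma}=\frac{\lambda PW_X}{s_q}+O(\lambda^2|a|),\qquad \frac{dX}{d\sigma}=\frac{\lambda P}{s_q}+O(\lambda^2).$$
Hence $ab-h_w=O(\lambda|a|^2)$, which preserves the bound on $b$. It follows that $b-h_w/a=O(\lambda|a|)$ and $X-X_w=O(\lambda L)$. Replacing $b$ and $X$ by their frozen values on the right sides costs $O(\lambda^2L^2)$ after integration.

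The remaining motion to the turning point takes bounded time. The same argument applies backwards, with $b$ in place of $a$. We obtain
$$z'=w+\lambda V'(w)+O(\lambda^2L^2),\qquad z=w-\lambda V(w)+O(\lambda^2L^2), \tag{12}$$
where $V$ and $V'$ are the frozen integrals of $(PW_X,P)$ over the two parts of the step. Thus $V+V'=v$, and their $X$-components are $O(L)$. By Lemma 1 both loops have the same $S'$, so both $h$-components are $-\vartheta/2+O(|h_w|L)$. The two parts lie along different loops exactly when $h_w>0$.

These estimates also hold for complex $w$ with $|\mathrm{Im}\,h_w|\le\frac12|\mathrm{Re}\,h_w|$ and $\mathrm{Im}\,X_w$ small, with $\sigma$ running along a straight segment. By Cauchy's estimate, the second equation of (12), solved for $w$, is a contraction in the norm $\max(|\delta h|,\sqrt\lambda\,|\delta X|)$. So every $z$ under consideration arises from some $w$, which depends analytically on $z$.

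Finally, $\bar z-w=\big(O(\lambda|h_w|L+\lambda^2L^2),\,O(\lambda L)\big)$. By (6), $\partial_hv=O(1/|h|)$ and $\partial_Xv=O(L)$. This proves (11).

*2. The steps nearest the crossing.* Let $j_0=\lfloor\lambda^{-1/4}\rfloor$ and measure $\Gamma$ from the crossing. Suppose that a point with bounded $J$ arrives with $\Gamma/\lambda=\xi-j_0-\frac12$, where $\xi$ is bounded and stays away from $\mathbb Z$. Number the next steps $j=-j_0,\dots,j_0$.

During these steps $z$ is within $O(\lambda^{3/4}L)$ of the crossing point, where we now evaluate $\vartheta$, $\nu$, $P$ and $S'$. Then $\Gamma=-h/\vartheta+O(\lambda^{3/2}L^C)$, and (11) gives inductively
$$h(\bar z_j)=-\lambda\vartheta(\xi+j)+O(\lambda^{3/2}L^C).$$
So Part 1 applies to every step, and $\Gamma$ advances by $(2j_0+1)\lambda+o(\lambda)$.

Up to $o(\lambda)$, equations (6) and (11) give $\Delta\mathcal A=S'\Delta X+\int T\,dh$ and $\Delta X=\lambda P\sum_jT(\bar z_j)$. The constant terms of $T$ cancel, leaving
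$$\Delta\mathcal A=-\frac{\lambda\vartheta}{\nu}\Bigg[\sum_{|j|\le j_0}\ln|\xi+j|-\int_{-j_0-1/2}^{j_0+1/2}\ln|\xi+r|\,dr\Bigg]+o(\lambda).$$
By Euler's product for the sine and Stirling's formula, the bracket tends to $\ln|2\sin\pi\xi|$.

*3. The other steps with $|h|\le2\rho$.* Expand about $\bar z$ and use (6), (11) and $\nabla\mathcal A\cdot v=0$. Each step changes $\mathcal A$ by $O(\lambda^2L^C+\lambda^3/h^2)$.

Along a level curve, $\Gamma=-\int_0^h dh/(P\mathcal A_X)$. By (6), its first and second derivatives are $O(L^C)$. So each step changes $\Gamma$ by $\lambda+O(\lambda^2L^C)$. There are $O(\rho/\lambda)$ such steps, and the errors sum to $O(\lambda\rho L^C+\lambda/j_0)=o(\lambda)$.

*4. The remaining steps.* Use (9) in the coordinates $(\Gamma,\mathcal A)$, whose derivatives are $O(\rho^{-C})$. The flow is a translation in these coordinates, so errors add without amplification. Over $O(1/\lambda)$ returns, and a bounded number of unpaired outer steps, they total $O(\lambda^2\rho^{-C})$. We fix $\beta$ so small that this is $o(\lambda)$.

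*5. Assembly.* Up to a total error $o(1)$, $\Gamma/\lambda$ increases by one per step and $J$ changes only by two jumps. At the first crossing $\vartheta<0$ and $\xi\equiv\varphi+\frac12\pmod1$, which gives $J_1$. The second crossing is later by the flow time $\Phi(A_*)+\lambda kJ_1+o(\lambda)$, which gives $\psi$. There $\vartheta>0$ and $\xi\equiv\psi+\frac12$, which gives $J_2$. The number of steps with midpoint in the outer region is $m+[\varphi]-[\psi]$, where brackets denote nearest integers. This determines the sheet.

The argument also applies to complex $(\varphi,J)$ within a small fixed distance of the real points, with each logarithm continued analytically. The imaginary parts of $\Gamma$ and $\mathcal A$ remain a small multiple of $\lambda$. For small $\beta$, all iterates therefore stay in the complex domains used above. Cauchy's estimate gives the convergence of derivatives. ∎

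### C. Passage by a Gate Orbit

For $A>A_*$, let $\Psi(A)$ be the flow time spent in the well region between two separatrix crossings.

**Proposition 5.** *Fix $K$, and take a point of an exit chart with $|\psi|\le K$ and $1/K\le|J|\le K$. For small $\lambda$:*

*(i) If $J<0$, the orbit reaches $|X|=3$ in the same well.*

*(ii) If $J>0$, it passes through the entry chart of the same side and sheet. When it is there after $n'$ steps, its coordinates are*
$$\varphi'=\psi+2n+n'-\Psi(A_*+\lambda J)/\lambda+O(L^2),\qquad J'=J+O(\lambda L), \tag{13}$$
*and*
$$\frac{\partial\varphi'}{\partial J}=\frac{1+o(1)}{\mu\lambda J},\qquad \frac{\partial\varphi'}{\partial\psi}=o(1/\lambda),\qquad \frac{\partial J'}{\partial(\psi,J)}=(0,1)+o(1).$$

*Moreover, the inner branch of $W^u(\gamma_i)$ runs through the corresponding entry chart with $J=O(\lambda)$.*

*Proof.* Near the saddle choose analytic coordinates with $\delta:=\mathcal A-A_*=ab$. The field $v$ has $\dot a=\tilde\mu(a,b)\,a$, with $\tilde\mu(0,0)=\mu$. So $\Gamma$ is obtained by integrating $da/(a\,\tilde\mu(a,\delta/a))$. As in (6), this gives $\Psi'(A_*+\delta)=-(1+o(1))/(\mu\delta)$.

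For $|\delta|\asymp\lambda$, $\Gamma$ is $O(L)$ and analytic in $\delta$ on a disc of radius $|\delta|/2$. Hence $|\nabla\Gamma|=O(L/\lambda)$ along the passage. By (9), each step changes $\delta$ by $O(\lambda^3)$ and $\Gamma$ by $\lambda+O(\lambda^2L)$. There are $O(L/\lambda)$ steps.

Level curves with $\delta<0$ continue outwards, while those with $\delta>0$ turn back. This proves (i) and (13). The estimates persist for complex $(\psi,J)$ within $\sqrt\lambda$ of the real points, and Cauchy's estimate gives the derivatives.

The function $\mathcal A\circ\Pi_\lambda-\mathcal A$ vanishes at the fixed point and has gradient $O(\lambda^3)$. On the local unstable manifold, backward iterates approach the fixed point with ratio at most $1-\lambda/C$. Summing gives $\mathcal A=A_*+O(\lambda^2)$ there. The further $O(1/\lambda)$ steps through the entry chart add $O(\lambda^2)$. ∎

## IV. Results

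**Theorem.** *There are $\lambda_0,C>0$ such that, for every $0<\lambda<\lambda_0$, the following hold in the section $\Sigma$.*

*(a) The four fate basins have the same boundary $\mathcal B$. It is the closure of $\Sigma\cap\bigcup_iW^s(\gamma_i)$.*

*(b) For every open set $\mathcal U\subset\Sigma$ that meets $\mathcal B$,*
$$\dim_H(\mathcal B\cap\mathcal U)\ge2-\frac{C}{\ln(1/\lambda)}.$$

*(c) All sixteen classes $\mathcal O_i\cap\mathcal F_j$ are non-empty and open. The points lying on the boundary of all sixteen form a set of Hausdorff dimension at least $2-C/\ln(1/\lambda)$.*

By time reversal, (a) and (b) also hold for the origin basins, with $W^u$ in place of $W^s$.

We use the inclination lemma [16] several times. It states that the iterates of an arc transverse to the stable manifold of a hyperbolic periodic point accumulate, in $C^1$, on every compact arc of its unstable manifold.

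### A. Escaping and Trapped Orbits

**Lemma 6.** *For small $\lambda$:*

*(i) The fate of an orbit is the quadrant in which it first reaches $|X|=3$, and the fate basins are open.*

*(ii) Orbits starting close enough to the axis orbit, but not on it, have arbitrarily many zeros of $X$ before escaping.*

*(iii) A non-escaping orbit with finitely many zeros of $X$ for $t>0$ converges to a gate orbit.*

*Proof.* Choose $X_2>3$ so that $U>29$ for $X=X_2$ and $|y|\le6$. Fix a small $\varepsilon>0$.

Consider the compact set of frozen states with $P=0$ and $0\le X\le X_0-\varepsilon$. By Lemma 2, every invariant probability measure on it gives $g$ a positive mean. By compactness, $\int_0^{t_0}(t_0-t)g\,dt$ is uniformly positive on this set for all large $t_0$. In the same way it is uniformly negative for $X_0+\varepsilon\le X\le X_2$. Fix such a $t_0$. Since $\ddot X=-\lambda^2gX$, an orbit with $P(0)=0$ satisfies, for small $\lambda$,
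$$\begin{aligned}X(t_0)&<X(0)&&\text{if }0<X(0)\le X_0-\varepsilon,\\ X(t_0)&>X(0)&&\text{if }X_0+\varepsilon\le X(0)\le X_2.\end{aligned} \tag{14}$$

(i) Suppose an orbit reaches $X=3$. It cannot return to $X=2.9$ before reaching $X_2$, since (14) would fail at its intermediate maximum of $X$. It cannot remain in $[2.9,X_2]$ forever, since (14) would fail where $X$ is maximal on its $\omega$-limit set. It therefore reaches $X_2$. By (2), $y$ keeps its sign meanwhile, and no orbit escapes before reaching $|X|=3$. Openness follows from continuous dependence on initial data.

(ii) Along the axis orbit, $g$ is periodic with positive mean. The equation $\ddot X+\lambda^2gX=0$ is then oscillatory, by the Leighton–Wintner criterion $\int^\infty g\,dt=\infty$. Continuity gives the claim.

(iii) Say $X>0$ eventually, and let $\Omega$ be the $\omega$-limit set. A point of $\Omega$ with $X=0$ would have $P=0$, which (ii) excludes. Applying (14) where $X$ is minimal and maximal on $\Omega$ gives $|X-X_0|\le\varepsilon$ on $\Omega$. Since $|\dot P|\le C\lambda$, also $|P|\le C\sqrt\varepsilon$ there. For small $\varepsilon$, $\Omega$ lies in the box of Section III A, and so it is a gate orbit. ∎

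### B. The Wada Property

Put $K_0=4+2/k$. Call a path in an entry chart *spanning* if $|J|\le K_0$ along it and $\varphi$ runs from $0$ to $\frac12$.

**Lemma 7.** *Let $I\subset[1,K_0-1]$ be an interval of fixed length. For small $\lambda$:*

*(i) If a path in an exit chart has bounded $\psi$ and its $J$-coordinate sweeps $I$, then an iterate of it contains a spanning path with $J$ within $o(1)$ of $I$.*

*(ii) Every spanning path has iterates containing such a path on each sheet of the opposite side.*

*(iii) Every spanning path meets all four fate basins.*

*Proof.* (i) Take a subpath on which $J$ sweeps a short fixed subinterval of $I$. By (13), $\varphi'$ varies along it by at least $1/(C\lambda)$. For suitable $n'$ it therefore runs through $[0,\frac12]$.

(ii) and (iii). We have $\ell(\varphi)\to-\infty$ as $\varphi\uparrow\frac12$. Choose $\varphi_a<\varphi_b<\frac12$, independent of the path and of $\lambda$, so that
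$$K_0+c\,\ell(\varphi_a)\le-2,\qquad kc\,\big(\ell(\varphi_a)-\ell(\varphi_b)\big)\ge2kK_0+4.$$
Take a subpath on which $\varphi$ runs from $\varphi_a$ to $\varphi_b$ within that interval. In (10), $J_1$ is bounded and at most $-2$ along it, and $\psi$ increases by at least 4. So $\psi$ crosses $[j,j+\frac12]$ for both an even and an odd integer $j$.

At $\psi=j$ we have $J_2<-2$. By Propositions 4 and 5(i) and Lemma 6(i), these two points escape through the two channels on the opposite side.

At $\psi=j+\frac12-\varepsilon'$, with $\varepsilon'$ small and fixed, we have $J_2>K_0$. By Proposition 4, the true exit coordinate sweeps $I$ in between, on the sheet determined by the parity of $j$. Part (i) now gives (ii).

Applying the escape argument to one of these new spanning paths gives the two channels on the original side. ∎

**Proof of Theorem (a).** By Proposition 5, $W^u(\gamma_i)$ contains a spanning path, so it meets each open basin $\mathcal F_j$. By the inclination lemma, every neighbourhood of a point of $W^s(\gamma_i)$ meets $\mathcal F_j$. Hence $\Sigma\cap W^s(\gamma_i)\subset\partial\mathcal F_j$ for all $i$ and $j$.

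Conversely, let $z\in\partial\mathcal F_j$. Join a nearby point of $\mathcal F_j$ with $X\neq0$ to $z$ by a straight segment in $\Sigma$. Let $z_*$ be the first point of the segment outside $\mathcal F_j$. All basins are open, so $z_*$ does not escape.

Off the axis orbit, the zeros of $X(t)$ are simple. Their number before escape is thus locally constant on the part of the segment preceding $z_*$, except at the at most one point where $X(0)=0$. In particular this number is bounded.

By Lemma 6(ii), $z_*$ is not on the axis orbit. By continuity, its orbit has finitely many zeros of $X$. Lemma 6(iii) gives $z_*\in W^s(\gamma_i)$ for some $i$. Since $z_*$ can be taken arbitrarily close to $z$, this proves (a). ∎

### C. A Horseshoe on the Boundary of All Sixteen Classes

**Construction.** Identify the left and right sides by reflection. Choose $J_0\in[2,2+2/k]$ so that (10) sends $(\frac14,J_0)$ to $\psi\equiv-\frac14\pmod2$. At this point the sheet is unchanged, $J_2=J_0$, and Lemma 3 gives
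$$\frac{\partial J_2}{\partial\varphi}=-\pi c\,(2+\pi ck)<0.$$

In the upper entry chart take the box
$$Q=\{|\varphi-\tfrac14|\le\eta,\ |J-J_0|\le\eta'\},$$
with small constants $\eta'\ll\eta$ independent of $\lambda$. We can arrange that $\partial J_2/\partial\varphi\le-\pi c$ on $Q$, that $J_2>J_0+2\eta'$ on its left edge, and that $J_2<J_0-2\eta'$ on its right edge.

Let $G$ be the crossing of Proposition 4 followed by $n'$ further steps. By Propositions 4 and 5,
$$\Big|\frac{\partial\varphi'}{\partial\varphi}\Big|\asymp\frac1\lambda,\qquad \Big|\frac{\partial\varphi'}{\partial J}\Big|\le\frac C\lambda,\qquad |\nabla J'|\le C,\qquad \det DG=1. \tag{15}$$

There are $\mathcal N\ge1/(C\lambda)$ integers $n'$ for which $2n+n'=\Psi(A_*+\lambda\bar J)/\lambda$ with $|\bar J-J_0|\le\eta'/2$. For each of them, (13) shows that $|\varphi'|\le1$ forces $J'=\bar J+o(1)$. So $Q\cap G^{-1}Q$ is a strip joining the bottom of $Q$ to its top, and its image joins the left edge to the right edge. The strips are disjoint, as are their images, because $G$ is the first return to $Q$ on each of them.

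By (15), $DG$ preserves the cone $|\delta J|\le\sqrt\lambda\,|\delta\varphi|$, and $DG^{-1}$ preserves a cone $|\delta\varphi|\le C|\delta J|$. In both cases vectors are expanded by at least $1/(C\lambda)$.

These are the Conley–Moser conditions [17, Ch. III]. They give a hyperbolic set $\Lambda\subset Q$ on which $G$ is conjugate to the full shift on $\mathcal N$ symbols. Its local stable curves cross $Q$ from bottom to top, and its local unstable curves cross from left to right.

**Dimension.** By (15), $\|DG^{\pm1}\|\le\Lambda_0:=C/\lambda$. Put
$$d=\frac{\ln\mathcal N}{\ln\Lambda_0}\ge1-\frac CL.$$
The strips are a positive distance apart. So there is $r_0=r_0(\lambda)>0$ such that two points of $\Lambda$ closer than $r_0\Lambda_0^{-j}$ share their symbols at all times of modulus less than $j$. The uniform Bernoulli measure therefore gives a set of diameter $r$ mass at most a $\lambda$-dependent constant times $r^{2d}$. By the mass distribution principle [18], every non-empty relatively open part of $\Lambda$ has dimension at least $2d$.

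The same argument with forward symbols applies on horizontal segments. Near any point of $W^s_{\rm loc}(\Lambda)$, an interval of horizontal segments each meets $W^s_{\rm loc}(\Lambda)$ in dimension at least $d$. Marstrand's slicing inequality [18, Ch. 7] states that a planar Borel set whose horizontal slices have dimension at least $d$ at a positive measure of heights has dimension at least $1+d$. So $W^s_{\rm loc}(\Lambda)$ has dimension at least $1+d$ near each of its points.

**Proof of Theorem (c).** Let $z\in\Lambda$ be periodic. After one crossing, its local unstable curve sweeps a fixed interval of $J$ in an exit chart. By Lemma 7, $W^u(z)$ meets every $\mathcal F_j$. The time reversal of its local stable curve also sweeps such an interval in an exit chart. Hence $W^s(z)$ meets every $\mathcal O_i$.

The open set $\mathcal F_j$ contains a short arc transverse to $W^u(z)$. Its backward iterates lie in $\mathcal F_j$ and accumulate in $C^1$ on $W^s_{\rm loc}(z)$. Likewise, $\mathcal O_i$ contains arcs accumulating in $C^1$ on $W^u_{\rm loc}(z)$. The two families of arcs intersect arbitrarily close to $z$. Since $z$ does not escape, $z\in\partial(\mathcal O_i\cap\mathcal F_j)$.

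Periodic points are dense in $\Lambda$. So $\Lambda$ lies on the boundary of all sixteen classes, and $W^s_{\rm loc}(\Lambda)\subset\partial\mathcal F_j$ for every $j$.

It remains to move $\Lambda$ to $\Sigma$. Its orbits follow the level $A_*$, passing through the upper well and the outer region. If $y_0\le y_c$, the outer frozen orbits next to the separatrix contain $y_0$ strictly inside their range of $y$.

If $y_0>y_c$, consider the range of $y$ in the upper well. Its lower end is $y_r<y_0$ at the separatrix. Its upper end exceeds 2 at the saddle, where $\langle y^2\rangle=25/6+\chi/3>4$ by (5). By continuity, the range contains $y_0$ strictly at some intermediate point.

In either case the orbits of $\Lambda$ cross $y=y_0$ transversally in both directions for small $\lambda$. The flow maps a neighbourhood of a point of $\Lambda$ diffeomorphically into $\Sigma$ and preserves the classes. The bound $2d\ge2-C/L$ proves (c). ∎

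**Proof of Theorem (b).** By (a), $\mathcal U$ contains an arc transverse to some $W^s(\gamma_i)$. By the inclination lemma and Proposition 5, an iterate of this arc contains a spanning path.

Apply Lemma 7(ii) with $I=[J_0-\eta'/2,\,J_0+\eta'/2]$. A further iterate crosses $Q$, or its mirror image, from left to right, and so it meets $W^s_{\rm loc}(\Lambda)$. The flow therefore maps an open part of $\mathcal U$ diffeomorphically onto a neighbourhood of a point of $W^s_{\rm loc}(\Lambda)$. That set lies in the fate boundary, so
$$\dim_H(\mathcal B\cap\mathcal U)\ge1+d\ge2-C/L.\qquad∎$$

## V. Conclusion

For strong stretching, the agreement between OFM boundaries and invariant manifolds seen in [1,2] is exact. The fate boundary is the closure of the stable manifolds of the four gate orbits, and the origin boundary is the closure of their unstable manifolds. Every window that meets the fate boundary contains all four fates and a fractal part of that boundary, however far it is magnified.

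The dimension bound also limits what finer grids can achieve. For fixed small $\lambda$, the area within distance $r$ of the fate boundary is at least a constant times $r^{C/\ln(1/\lambda)}$. The uncertainty exponent therefore tends to zero with $\lambda$.

The theorem is asymptotic. We have not computed $\lambda_0$, so we do not claim that it covers the values $\lambda=0.4$ and $0.65$ plotted in [1]. Some restriction on $\lambda$ is expected, since the computations of [2] indicate that several classes are empty at $\lambda=1$. Natural next steps are to find an explicit $\lambda_0$ and to decide whether the dimension equals two for individual values of $\lambda$.
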